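# Short proofs of the Derksen–Makam theorems on wheeled PROPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derksen and Makam proved that a wheeled PROP satisfying the two basic identities of an $n$-dimensional vector space embeds in a mixed tensor algebra over a commutative ring. We prove this without invariant theory or representation theory. We adjoin $n$ vectors and $n$ covectors and invert the determinant of their pairings. The resulting map is injective because a sum of squares is positive. We also give short, independent proofs of their description of simple sub-wheeled PROPs by reductive groups and of their classification of the ideals of the initial wheeled PROP.

## 1. Introduction

### 1.1. Setting and statements

Let $K$ be any field of characteristic $0$. We use the definitions of [DM].

The *free wheeled PROP* $\mathcal Z\langle\mathcal G\rangle$ has a $K$-basis of directed wiring diagrams whose vertices are labelled by generators from $\mathcal G$. A diagram of type $(p,q)$ has $p$ ordered inputs and $q$ ordered outputs. The operations are juxtaposition $\otimes$ and the contractions, which join an output to an input. We write $1$ for the empty diagram, $\downarrow$ for a single wire and $t$ for a closed loop. Permutations of inputs or outputs are obtained by tensoring with $\downarrow$ and contracting.

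An *ideal* is a bigraded subspace closed under contraction and under tensoring with arbitrary elements. A *wheeled PROP* $\mathcal P=\bigoplus\mathcal P^p_q$ is a quotient of a free one by an ideal. It is *simple* if it has exactly two ideals. The component $\mathcal P^0_0$ is a commutative ring, and all operations are multilinear over it.

For $V=K^n$, the mixed tensor algebra $\mathcal V$ is the wheeled PROP with $\mathcal V^p_q=\operatorname{Hom}(V^{\otimes p},V^{\otimes q})$. The initial wheeled PROP $\mathcal Z=\mathcal Z\langle\emptyset\rangle$ has $\mathcal Z^m_m=K[t]\Sigma_m$, where $\Sigma_m$ is the symmetric group, and $\mathcal Z^p_q=0$ for $p\ne q$. Put $\operatorname{Alt}_m=\sum_{\sigma\in\Sigma_m}\operatorname{sgn}(\sigma)\sigma$.

The abstract of [DM] announces three theorems. We prove all three in full. The first generalizes Procesi's embedding theorem for Cayley–Hamilton algebras [P].

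**Theorem A** ([DM, Theorem 7.3]). *A wheeled PROP $\mathcal P$ embeds in $R\otimes\mathcal V$ for some commutative $K$-algebra $R$ if and only if*

$$t=n\quad\text{and}\quad\operatorname{Alt}_{n+1}=0\qquad\text{in }\mathcal P.\tag{1}$$

**Theorem B** ([DM, Theorem 6.2]). *The map $G\mapsto\mathcal V^G$ is a bijection from the closed reductive subgroups of $\mathrm{GL}_n$ defined over $K$, not necessarily connected, to the simple sub-wheeled PROPs of $\mathcal V$.*

For a partition $\lambda$ of $m$, let $J_\lambda$ be the corresponding simple two-sided ideal of $K\Sigma_m$. The box $b=(i,j)$ in row $i$ and column $j$ has *content* $c(b)=j-i$.

**Theorem C** ([DM, Theorem 4.15]). *The nonzero ideals of $\mathcal Z$ correspond bijectively to the pairs $(f,S)$ with $f\in K[t]$ monic and $S\subset\mathbb Z_{>0}^2$ finite. The ideal of $(f,S)$ is $\bigoplus_\lambda g_\lambda K[t]J_\lambda$, where*

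$$g_\lambda=f\prod_{b\in S\setminus\lambda}(t+c(b)).\tag{2}$$

### 1.2. Previous proofs

Derksen and Makam derive Theorems A and B from an equivalence between embeddable wheeled PROPs and commutative $\mathrm{GL}_n$-algebras [DM, §5]. That equivalence rests on the Reynolds operator and the first fundamental theorem of invariant theory. Theorem A then needs generic tensors, polarization, the second fundamental theorem and a lifting theorem for ideals. Theorem B needs a finite generation argument, homogeneous spaces and Matsushima's criterion. Theorem C rests on a four-case computation with Young symmetrizers, including a sign-reversing involution.

These are the simplest earlier proofs of the full statements that I know. Later applications, such as [CY], quote the results from [DM].

There are several related results.

- Schrijver [S] proved the analogue of Theorem B for compact groups, using the first fundamental theorem, Haar measure and the Stone–Weierstrass theorem.
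- Draisma and Regts [DR] proved an orthogonal version under a closed-orbit hypothesis, using the first fundamental theorem and Matsushima's criterion.
- Deligne [D] constructs fibre functors by universally adjoining basis vectors; see also [Ost]. His categories are abelian, and there it suffices to show that the extension is nonzero. Theorem A requires that no element be killed.
- O'Sullivan [OS] has related structure theorems for non-abelian tensor categories, in terms of equivariant vector bundles.

### 1.3. What is new

The statements are due to Derksen and Makam. The contribution here is the proofs. They are independent of one another, and none uses the equivalence of categories, either fundamental theorem, or Matsushima's criterion.

- **Theorem A** is proved from the definitions, with no group action and no external theorem. Adjoining a basis is Deligne's idea. The new step is to prove injectivity with an explicit retraction, modelled on Wick's formula for Gaussian moments. The sum of squares that appears is familiar from Cayley's $\Omega$-process.
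- **Theorem B** follows from one observation: orthogonal projection onto a simple sub-wheeled PROP is an average over its stabilizer. This gives both the description by invariants and reductivity. Reading a projection as an integral is familiar from Woronowicz's duality [W] and from Weingarten calculus [CS].
- **Theorem C** keeps the combinatorial outline of [DM]. The Young symmetrizer computation is replaced by a one-line identity involving the Jucys–Murphy element.

## 2. Proof of Theorem A

The relations (1) are necessary because $\operatorname{tr}(\mathrm{id}_V)=n$ and $\Lambda^{n+1}V=0$. Assume that they hold in $\mathcal P=\mathcal Z\langle\mathcal G\rangle/\mathcal I$.

Take new generators $x_1,\dots,x_n$, each with one output and no input, and $y_1,\dots,y_n$, each with one input and no output. Put

$$\mathcal Q=\mathcal Z\langle\mathcal G,x,y\rangle/(\mathcal I),$$

where $(\mathcal I)$ is the ideal generated by $\mathcal I$. Let $\iota:\mathcal P\to\mathcal Q$ be the natural map. Let $m_{ij}=y_ix_j\in\mathcal Q^0_0$ be the diagram consisting of a wire from $x_j$ to $y_i$, and set

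$$M=(m_{ij}),\qquad d=\det M,\qquad R=\mathcal Q^0_0[d^{-1}].$$

Localizing each $\mathcal Q^0_0$-module $\mathcal Q^p_q$ gives a wheeled PROP $\mathcal Q[d^{-1}]$. We show that it is isomorphic to $R\otimes\mathcal V$ and that $\mathcal P$ embeds in it.

### Step 1. The localization is $R\otimes\mathcal V$

Put $z_i=\sum_h(M^{-1})_{ih}\,y_h$, so that $z_ix_j=\delta_{ij}$. Attach $x_1,\dots,x_n$ to the first $n$ inputs of $\operatorname{Alt}_{n+1}=0$, and attach $z_1,\dots,z_n$ to its first $n$ outputs. A permutation $\sigma$ contributes zero unless $\sigma(j)\in\{j,n+1\}$ for all $j\le n$. Only the identity and the transpositions $(i\ \ n{+}1)$ remain, so

$$\downarrow\;=\sum_{i=1}^n x_i\otimes z_i.$$

Insert this identity on every input and output of an element of type $(p,q)$. This expresses the element as an $R$-linear combination of the products

$$x_{i_1}\otimes\cdots\otimes x_{i_q}\otimes z_{j_1}\otimes\cdots\otimes z_{j_p}.$$

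Since $z_ix_j=\delta_{ij}$, these products are linearly independent over $R$, and they multiply and contract exactly as the standard basis tensors of $\mathcal V$ do. Hence $\mathcal Q[d^{-1}]\cong R\otimes\mathcal V$.

### Step 2. A retraction $E:\mathcal Q\to\mathcal P$

A *pairing* of a diagram $D$ in $\mathcal Z\langle\mathcal G,x,y\rangle$ consists of a bijection, for each $i$, from the vertices labelled $x_i$ to the vertices labelled $y_i$. Given a pairing, delete each matched pair of vertices, and join the wire that entered $y_i$ to the wire that left $x_i$. Let $E(D)\in\mathcal Z\langle\mathcal G\rangle$ be the sum of the resulting diagrams over all pairings, and extend $E$ linearly. For example,

$$E(1)=1,\qquad E(x_i\otimes y_j)=\delta_{ij}\downarrow,\qquad E(m_{ij})=\delta_{ij}\,t.$$

The order in which wires are joined does not matter. So $E$ commutes with contractions, with permutations of inputs and outputs, and with tensoring by elements of $\mathcal Z\langle\mathcal G\rangle$.

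The ideal $(\mathcal I)$ is spanned by the elements obtained from products $D\otimes a$, with $a\in\mathcal I$, by permuting and contracting. Therefore $E$ maps $(\mathcal I)$ into $\mathcal I$. It induces a linear map $E:\mathcal Q\to\mathcal P$ with

$$E(w\otimes\iota(a))=E(w)\otimes a\qquad(w\in\mathcal Q,\ a\in\mathcal P).\tag{3}$$

### Step 3. $E(d^k)$ is a positive integer

A pairing of the monomial $w=m_{i_1j_1}\cdots m_{i_rj_r}$ is a permutation $\sigma\in\Sigma_r$ with $j_s=i_{\sigma(s)}$ for all $s$. It produces one loop for each cycle of $\sigma$, and each loop equals $n$ in $\mathcal P$. Its contribution is thus the number of sequences $h\in\{1,\dots,n\}^r$ that are constant on the cycles of $\sigma$. So

$$E(w)=\#\{(\sigma,h):\ (h_s,j_s)=(h_{\sigma(s)},i_{\sigma(s)})\text{ for all }s\}.\tag{4}$$

Let $X,Y$ be $n\times n$ matrices of commuting indeterminates. In multi-index notation, define a linear form $\varepsilon$ on $\mathbb Z[X,Y]$ by

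$$\varepsilon(X^\alpha Y^\beta)=\alpha!\,\delta_{\alpha\beta},\qquad \alpha!=\prod_{i,j}\alpha_{ij}!.$$

This counts the bijections from the $X$-factors to the $Y$-factors of a monomial that preserve both subscripts. Hence (4) says that

$$E(w)=\sum_h\varepsilon\Big(\prod_sY_{h_si_s}X_{h_sj_s}\Big)=\varepsilon\Big(\prod_s(Y^{\mathsf T}X)_{i_sj_s}\Big).$$

By linearity, $E(F(M))=\varepsilon(F(Y^{\mathsf T}X))$ for every integer polynomial $F$ in the entries of a matrix. Write $(\det X)^k=\sum_\alpha c_\alpha X^\alpha$, where the $c_\alpha$ are integers, not all zero. Then

$$E(d^k)=\varepsilon\big((\det X)^k(\det Y)^k\big)=\sum_\alpha\alpha!\,c_\alpha^2>0.\tag{5}$$

### Step 4. Injectivity

Suppose that $a\in\mathcal P$ maps to zero in $\mathcal Q[d^{-1}]$. Then $d^k\iota(a)=0$ for some $k$. By (3), $E(d^k)\,a=0$. By (5) and $\operatorname{char}K=0$, we get $a=0$. Thus

$$\mathcal P\hookrightarrow\mathcal Q[d^{-1}]\cong R\otimes\mathcal V.\qquad\blacksquare$$

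## 3. Proof of Theorem B

We use the Nullstellensatz, Krull's intersection theorem and two textbook facts. A unipotent group fixes a nonzero vector in every nonzero representation. Representations of reductive groups in characteristic $0$ are completely reducible; this is needed only in §3.3. We also use Cartier's theorem, which we prove in §3.4.

### 3.1. Simple means nondegenerate

Pair $\mathcal V^p_q$ with $\mathcal V^q_p$ by $\langle u,v\rangle=\operatorname{tr}(uv)$. Let $\mathcal A\subseteq\mathcal V$ be a sub-wheeled PROP. Let $T$ be a contraction, a permutation of inputs and outputs, or tensoring with an element of $\mathcal A$. For each $b\in\mathcal A$ of the appropriate type, there is $b'\in\mathcal A$ such that

$$\langle Tu,b\rangle=\langle u,b'\rangle\qquad\text{for all }u\in\mathcal V^p_q.\tag{6}$$

Indeed, $b'$ is what remains of the closed diagram $\langle Tu,b\rangle$ when $u$ is cut out.

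By (6), the radical of the pairing on $\mathcal A$ is an ideal. It does not contain $1$, so it vanishes if $\mathcal A$ is simple. Conversely, if the radical vanishes, every nonzero ideal contains a nonzero scalar $\langle a,b\rangle$. So $\mathcal A$ is simple exactly when the pairing on it is nondegenerate, as observed in [DM].

Nondegeneracy is unaffected by extending scalars to $\overline K$. The pointwise stabilizer of $\mathcal A$ is defined over $K$, and taking invariants of a group defined over $K$ commutes with extension of scalars. We may therefore assume $K=\overline K$. We show that taking stabilizers and taking invariants are inverse bijections.

### 3.2. From a simple sub-wheeled PROP to a reductive group

Let $\mathcal A$ be simple, with pointwise stabilizer $G\subseteq\mathrm{GL}_n$. Nondegeneracy gives projections $\pi:\mathcal V^p_q\to\mathcal A^p_q$, defined by

$$\langle\pi u,b\rangle=\langle u,b\rangle\qquad\text{for all }b\in\mathcal A^q_p.$$

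By (6), $\pi$ commutes with each operation $T$ above.

**Lemma 1.** *For every $u\in\mathcal V^p_q$, the tensor $\pi u$ lies in the affine span of the orbit $Gu$.*

*Proof.* Let $X,Y$ be $n\times n$ matrices of indeterminates, and put $u^\sharp=X^{\otimes q}\,u\,Y^{\otimes p}$. At $(X,Y)=(g,g^{-1})$ this specializes to $gu$.

If $u$ is a standard basis tensor, each coordinate of $u^\sharp$ is a monomial

$$X_{i_1j_1}\cdots X_{i_qj_q}Y_{k_1l_1}\cdots Y_{k_pl_p}.$$

Here the indices $j,k$ specify $u$, and the indices $i,l$ specify the coordinate. Every monomial arises in this way. Define its *integral* to be the same coordinate of $\pi u$. The order of the factors does not matter, because $\pi$ commutes with $\Sigma_p\times\Sigma_q$. We obtain a linear form $\int:K[X,Y]\to K$ with $\int1=1$ and, coordinatewise,

$$\textstyle\int u^\sharp=\pi u\qquad\text{for all }u.$$

Let $I\subseteq K[X,Y]$ be the ideal generated by the coordinates of $a^\sharp-a$ for all $a\in\mathcal A$. As a vector space, $I$ is spanned by the coordinates of the tensors $(a^\sharp-a)\otimes u^\sharp$. Since

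$$\textstyle\int(a^\sharp-a)\otimes u^\sharp=\pi(a\otimes u)-a\otimes\pi u=0,$$

the form $\int$ vanishes on $I$.

The equation for $a={\downarrow}$ is $XY=1$. So the zeros of $I$ in any commutative $K$-algebra are the pairs $(g,g^{-1})$ such that $g$ fixes $\mathcal A$. These form a group. By Lemma 2 below, $I$ is radical. By the Nullstellensatz, $I$ contains every polynomial that vanishes on $\{(g,g^{-1}):g\in G\}$.

If an affine function $\ell$ vanishes on $Gu$, it follows that $\ell(u^\sharp)\in I$. Hence $\ell(\pi u)=\int\ell(u^\sharp)=0$. $\square$

If $u\in\mathcal V^G$, Lemma 1 gives $u=\pi u\in\mathcal A$. Thus $\mathcal A=\mathcal V^G$.

Next let $W\subseteq V$ be $G$-stable, and let $u\in\operatorname{End}V$ be any projection onto $W$. The projections onto $W$ form a $G$-stable affine subspace of $\operatorname{End}V$. By Lemma 1, $\pi u$ is also a projection onto $W$. It is $G$-equivariant because it lies in $\mathcal A$. So $V$ is a direct sum of irreducible $G$-modules.

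In each summand, the fixed space of the unipotent radical of $G$ is nonzero and $G$-stable, so it is the whole summand. The unipotent radical is therefore trivial, and $G$ is reductive.

### 3.3. From a reductive group to a simple sub-wheeled PROP

Let $G$ be reductive. By complete reducibility, the invariants of two dual $G$-modules are dual to each other. So $\mathcal V^G$ is nondegenerate, and hence simple.

It remains to show that every $h\notin G$ moves some element of $\mathcal V^G$. Choose a regular function on $\mathrm{GL}_n$ equal to $0$ on $G$ and to $1$ on the disjoint closed set $hG$. It is a polynomial in the entries of $g$ and $g^{-1}$. It therefore has the form $g\mapsto\varphi(gu)$, where $u$ is a vector in a finite direct sum of spaces $\mathcal V^p_q$ and $\varphi$ is a linear form.

The vector $u$ is invariant modulo the submodule spanned by all $gu-u$ with $g\in G$. By complete reducibility, the affine span of $Gu$ contains a $G$-fixed vector $u_0$. Then $\varphi(u_0)=0$ and $\varphi(hu_0)=1$. So $h$ moves a component of $u_0$. $\blacksquare$

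### 3.4. Cartier's theorem

We include a version of the standard proof by invariant derivations.

**Lemma 2** (Cartier). *The coordinate ring $O$ of an affine group scheme of finite type over an algebraically closed field of characteristic $0$ is reduced.*

*Proof.* Let $N$ be the nilradical and $\mathfrak m$ the maximal ideal of the identity. Every derivation $D$ preserves $N$, because $\exp(sD):O\to(O/N)[[s]]$ is a homomorphism to a reduced ring.

Choose $f_1,\dots,f_r\in\mathfrak m$ forming a basis of $\mathfrak m/\mathfrak m^2$. Translating the dual tangent vectors gives derivations $D_i$ of $O$ with $D_if_j\equiv\delta_{ij}\pmod{\mathfrak m}$. The derivation $\theta=\sum f_iD_i$ acts on $\mathfrak m^k/\mathfrak m^{k+1}$ as multiplication by $k$, and $\theta N\subseteq\mathfrak mN$. So for $k\ge1$, the inclusion $N\subseteq\mathfrak m^k$ implies $N\subseteq\mathfrak m^{k+1}$.

By Krull's intersection theorem, $N_{\mathfrak m}=0$. Translations permute the maximal ideals transitively, so $N=0$. $\square$

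## 4. Proof of Theorem C

Each $J_\lambda$ is a matrix algebra over $K$. Let $e_\lambda$ be its identity element. We use two classical facts about symmetric groups [FH, Lecture 4].

- *Branching rule.* For $\mu\vdash m-1$ and $\lambda\vdash m$, we have $e_\mu e_\lambda\ne0$ exactly when $\lambda=\mu+b$ for a box $b$.
- *Frobenius's formula.* The sum of all transpositions acts on $J_\lambda$ as the scalar $\sum_{b\in\lambda}c(b)$.

For the second fact, multiply a Young symmetrizer by this central element and compare coefficients of the identity. The scalar is the number of pairs of boxes in a common row minus the number of pairs in a common column.

Subtracting the formulas for $\lambda=\mu+b$ and for $\mu$ shows that the Jucys–Murphy element $L=\sum_{i<m}(i\ m)$ satisfies

$$L\,e_\mu e_\lambda=c(b)\,e_\mu e_\lambda.\tag{7}$$

### The conditions for an ideal

A graded subspace $\mathcal I\subseteq\mathcal Z$ is an ideal exactly when:

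1. each $\mathcal I^m_m$ is a two-sided ideal of $K[t]\Sigma_m$;
2. $\mathcal I$ is closed under $x\mapsto x\otimes{\downarrow}$, which is the inclusion $K[t]\Sigma_{m-1}\subset K[t]\Sigma_m$;
3. $\mathcal I$ is closed under the contraction $\partial$ of the last output with the last input.

Condition 1 says that $\mathcal I=\bigoplus g_\lambda K[t]J_\lambda$, with each $g_\lambda$ monic or zero. By the branching rule, condition 2 says that $g_{\mu+b}\mid g_\mu$.

For condition 3, let $r:K[t]\Sigma_m\to K[t]\Sigma_{m-1}$ discard the permutations that move $m$. Then

$$\partial x=r\big((t+L)x\big).\tag{8}$$

Indeed, if $\sigma(m)=m$, both sides send $\sigma$ to $t\sigma$. If $\sigma(m)=i<m$, both sides send $\sigma$ to $(i\ m)\sigma$.

Let $x\in J_\lambda$. The component $e_\mu\,\partial x=\partial(e_\mu x)$ vanishes unless $\lambda=\mu+b$. In that case, (7) and (8) give

$$e_\mu\,\partial x=(t+c(b))\,r(e_\mu x),\qquad r(e_\mu x)\in J_\mu.$$

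Moreover $r(e_\mu e_\lambda)\ne0$, because the coefficient of the identity in an idempotent of $K\Sigma_m$ is its rank on the regular representation divided by $m!$. So condition 3 says that $g_\mu\mid(t+c(b))g_{\mu+b}$.

The ideals therefore correspond to the families $(g_\lambda)$ satisfying

$$g_{\mu+b}\ \mid\ g_\mu\ \mid\ (t+c(b))\,g_{\mu+b}.\tag{9}$$

### Solving the conditions

If one $g_\lambda$ is zero, (9) forces all of them to be zero. Otherwise each ratio $g_\mu/g_{\mu+b}$ is $1$ or $t+c(b)$.

Two distinct boxes $b,b'$ that can be added to $\mu$ have different contents. Counting the factors $t+c(b)$ in $g_\mu/g_{\mu+b+b'}$ along the two routes gives

$$g_\mu/g_{\mu+b}=g_{\mu+b'}/g_{\mu+b'+b}.$$

Every partition with removable corner $b$ is obtained from the rectangle with corner $b$ by adding boxes one at a time, and $b$ stays removable throughout. Hence the ratio $g_\mu/g_{\mu+b}$ depends only on $b$.

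Let $S$ be the set of boxes for which this ratio is not $1$. Then

$$g_\emptyset=g_\lambda\prod_{b\in S\cap\lambda}(t+c(b))\qquad\text{for all }\lambda.$$

So $|S|\le\deg g_\emptyset$, and (2) holds with $f=g_\lambda$ for any $\lambda\supseteq S$. Conversely, the family (2) satisfies (9). Its ratios determine $S$, and then it determines $f$. $\blacksquare$

## 5. The fundamental theorems as consequences

The two fundamental theorems for $\mathrm{GL}_n$ are inputs in [DM]. Here they follow from the results above.

The span of the permutations in $\mathcal V$ is defined over $\mathbb Q$ and closed under transposition. It is nondegenerate, since $\operatorname{tr}(uu^{\mathsf T})>0$ for nonzero rational $u$. Its stabilizer is $\mathrm{GL}_n$, so by §3.2 it equals $\mathcal V^{\mathrm{GL}_n}$. This is the first fundamental theorem.

Theorem A, applied to $\mathcal Z/(t-n,\operatorname{Alt}_{n+1})$, shows that $t-n$ and $\operatorname{Alt}_{n+1}$ generate the kernel of $\mathcal Z\to\mathcal V$. This is the second fundamental theorem in the language of wheeled PROPs.
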